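\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Product expressions for Artin-like constants]{Product expressions for Artin-like constants over number fields and their length}
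\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $K$, every finitely generated group $\Gamma\subset K^\times$, and every multiplicative function $g$ for which the series converges absolutely, we write
$$\sum_{n=1}^\infty\frac{g(n)}{[K(\Gamma^{1/n}):K]}$$
as an explicit finite sum of Euler products. This extends a theorem of Akbary and Fakhari on a single integer over $\QQ$. We then study the least number of Euler products in such a formula. Over $\QQ$ we find this number for every $\Gamma$, exactly when $g$ is supported on square-free integers and up to a factor of $4$ in general. Finally, we prove that a family of Galois groups has a finite formula of this kind if and only if it is almost independent in the sense of Serre. In particular, the division fields of every abelian variety over a number field have one.
\end{abstract}
\maketitle

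\section{Introduction}

Let $a\neq0,\pm1$ be an integer. Assuming the Generalized Riemann Hypothesis, Hooley \cite{Ho} showed that the primes with primitive root $a$ have density
\begin{equation}\label{basic}
\sum_{n=1}^\infty\frac{g(n)}{[\QQ(\zeta_n,a^{1/n}):\QQ]},
\end{equation}
where $g$ is the M\"obius function. Other multiplicative functions $g$ give the constants in other problems on the index of $a$ modulo primes. For instance, $g=1$ gives the constant in the Titchmarsh divisor problem for Kummer fields \cite{FM}.

The degree in \eqref{basic} is in general not multiplicative in $n$, so the series need not be an Euler product. Lenstra, Moree, and Stevenhagen \cite{LMS} traced this \emph{entanglement} to one quadratic character of a profinite group. With their method, Akbary and Fakhari proved the following result \cite[Theorem 1.2]{AF}.

\begin{theorem}[Akbary--Fakhari]\label{AF}
There are an explicit multiplicative function $D(n)$ and explicit integers $\ell(p)\geq0$, depending only on $a$, such that for every multiplicative $g$ for which \eqref{basic} converges absolutely, its value is
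$$\prod_p\sum_{k\geq0}\frac{g(p^k)}{D(p^k)}+\prod_p\sum_{k\geq\ell(p)}\frac{g(p^k)}{D(p^k)}.$$
\end{theorem}

The integers $\ell(p)$ are given in \cite{AF} by a list of six cases. The same paper has a two-term formula for the division fields of Serre curves. Both formulas come from a theorem on profinite groups that are the kernel of a character.

Several related results are known. Moree and Stevenhagen \cite{MS} extended the character sums method for densities to arbitrary rank over $\QQ$. Palenstijn \cite{Pa} developed Lenstra's theory of the entanglement group and applied it to near-primitive root densities over number fields. Brau \cite{Br} treated elliptic curves with abelian entanglements. Over number fields the Kummer degrees are computable \cite{PST}, and many Artin-type densities have been expressed through Euler products \cite{JPS,MPS}. Perucca \cite{Pe} gave a closed formula for the degree of an individual radical extension. It involves the radicals that lie in a certain cyclotomic field and a power of $2$ defined by cases.

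In this paper we answer three questions. What is the explicit form of Theorem \ref{AF} for an arbitrary number field and arbitrary rank? How many Euler products does such a formula need? Which families of Galois groups have such a formula at all? All our results are unconditional.

We begin with the setup. Let $K\subset\CC$ be a number field with exactly $w$ roots of unity, and put $K_{ab}=K\cap\QQ(\mu_\infty)$. Let $\Gamma\subset K^\times$ be a finitely generated group of rank $r\geq0$, possibly with torsion. Put
$$\Gamma^{1/n}=\{b\in\CC^\times;\ b^n\in\Gamma\},\qquad K_n=K(\Gamma^{1/n}),\qquad \tG=K^\times\cap\bigcup_{n\geq1}\Gamma^{1/n}.$$
The group $\tG$ consists of $S$-units for a finite set of places $S$. Hence $\tG\cong\mu_w\times\ZZ^r$, and $\Delta=\tG/\Gamma$ is finite. Define the multiplicative function
\begin{equation}\label{D}
D(n)=\frac{n^{r+1}}{[\Delta:\Delta^n]}\prod_{p\mid n,\ p\nmid w}\Bigl(1-\frac1p\Bigr).
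\end{equation}

Let $U_m$ be the kernel of $\widehat\ZZ^\times\to(\ZZ/m\ZZ)^\times$, and let $\omega:G_K\to U_w$ be the cyclotomic character of $G_K=\Gal(\overline K/K)$. Fix $\beta_1,\dots,\beta_r\in\tG$ whose classes form a basis of $\tG/\mu_w\tG^w\cong(\ZZ/w\ZZ)^r$. Let $X$ be the set of pairs $\chi=(\beta,\psi)$, where $\beta=\prod_i\beta_i^{x_i}$ with $0\leq x_i<w$, and $\psi:U_w\to\CC^\times$ is a continuous character such that
\begin{equation}\label{pair}
\sigma(\beta^{1/w})/\beta^{1/w}=\psi(\omega(\sigma))\qquad\text{for all }\sigma\in G_K.
\end{equation}
Since $\omega(G_K)$ has index $[K_{ab}:\QQ(\zeta_w)]$ in $U_w$, we have $\#X\leq w^r[K_{ab}:\QQ(\zeta_w)]$.

To each $\chi\in X$ we attach one radical. Let $f$ be the least multiple of $w$ with $\psi(U_f)=1$, and put $f'=\lcm(w,f/w)$. By Lemma \ref{zeta}, there is a primitive $f$-th root of unity $\zeta$ with
\begin{equation}\label{zetadef}
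\psi(u)=\zeta^{u-1}\qquad\text{for all }u\in U_{f'}.
\end{equation}
Define
$$\alpha_\chi=\beta^{1/w}/\zeta,\qquad n_\chi=\min\{n\geq1;\ \alpha_\chi^n\in\Gamma K^{\times n}\},\qquad \ell_\chi(p)=\nu_p(n_\chi).$$

\begin{theorem}\label{kummer}
For every $n\geq1$ we have
\begin{equation}\label{degree}
\frac{D(n)}{[K_n:K]}=\#\{\chi\in X;\ n_\chi\mid n\}.
\end{equation}
If $g$ is multiplicative and $\sum_n|g(n)|/[K_n:K]<\infty$, then
\begin{equation}\label{product}
\sum_{n=1}^\infty\frac{g(n)}{[K_n:K]}=\sum_{\chi\in X}\ \prod_p\ \sum_{k\geq\ell_\chi(p)}\frac{g(p^k)}{D(p^k)}.
\end{equation}
Moreover, $\ell_\chi(p)=\nu_p(f)$ for $p\nmid w$.
\end{theorem}

\begin{remarks}
(i) For $K=\QQ$, each $\beta$ occurs in exactly one pair. The character $\psi$ is the Kronecker symbol of the discriminant $\disc(\beta)$ of $\QQ(\beta^{1/2})$, we have $f=\lcm(2,|\disc(\beta)|)$, and any primitive $f$-th root of unity serves as $\zeta$. For $\Gamma=\langle a\rangle$ we recover Theorem \ref{AF}, with one rule in place of the six cases. For example, the exceptional value $\ell(2)=2$ for $a=-\beta^2$ and $8\mid\disc(\beta)$ comes from $(\beta^{1/2}/\zeta_8)^4=a$.

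(ii) The same radicals $\alpha_\chi$ give the degree of every field $K(\zeta_m,\Gamma_1^{1/n_1},\dots,\Gamma_s^{1/n_s})$ with $\Gamma_i\subset\Gamma$. See Corollary \ref{alldegrees}.
\end{remarks}

Taking $g=1$ we obtain the Titchmarsh constants.

\begin{proposition}\label{titch}
Let $r\geq1$. For $\ell\geq0$ put $k_0=\max\{1,\ell,\nu_p(\#\Delta)\}$ and
$$s_p(\ell)=\sum_{\ell\leq k<k_0}\frac1{D(p^k)}+\frac{p^{r+1}}{(p^{r+1}-1)D(p^{k_0})}.$$
Then $\sum_n1/[K_n:K]=\sum_{\chi\in X}\prod_ps_p(\ell_\chi(p))$. This is a rational multiple of
$$\prod_p\Bigl(1+\frac p{(p-1)(p^{r+1}-1)}\Bigr).$$
If $K=\QQ$ and $\tG=\{\pm1\}\times\Gamma$, the rational factor is
$$1+\sum_{1\neq\beta\in\Gamma/\Gamma^2}\ \prod_{p^\ell\Vert\lcm(2,|\disc(\beta)|)}\frac{p^{1-(r+1)(\ell-1)}}{p^{r+2}-p^{r+1}+1}.$$
\end{proposition}

The number of terms in \eqref{product} can be exponential in $r$, and we next ask whether a shorter formula exists. We allow Euler products of any shape. An \emph{Euler weight} is a function $h(n)=\prod_ph_p(\nu_p(n))$, where $h_p:\ZZ_{\geq0}\to\CC$ and $h_p(0)=1$ for almost all $p$. The \emph{length} of an arithmetic function $F$ is the least number $\lambda$ of Euler weights with sum $F$, and it is $\infty$ if there is no such expression. The finitely supported multiplicative functions span all finitely supported functions. So $\lambda$ is also the least number of terms in a formula
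$$\sum_ng(n)F(n)=\sum_{i=1}^\lambda\prod_p\sum_{k\geq0}g(p^k)h_{i,p}(k)$$
that holds for all finitely supported multiplicative $g$. Let $\lambda(K,\Gamma)$ be the length of $1/[K_n:K]$. Define $\lambda_{sf}(K,\Gamma)$ in the same way, using only square-free $n$.

We first consider the worst case. Write $\cyc(H)$ for the number of cyclic subgroups of a finite group $H$. Let $m_K$ be the degree of $K_{ab}$ over the compositum of the fields $K\cap\QQ(\mu_{p^\infty})$.

\begin{theorem}\label{worst}
For every number field $K$ and every $r\geq0$,
$$\cyc\bigl((\ZZ/w\ZZ)^r\bigr)\ \leq\ \max_{\operatorname{rank}\Gamma=r}\lambda(K,\Gamma)\ \leq\ m_K\cdot\cyc\bigl((\ZZ/w\ZZ)^r\bigr).$$
\end{theorem}

This gives the exact maximum when $m_K=1$, for example for all cyclotomic fields. If $K_{ab}=\QQ$, the maximum is $2^r$. The factor $m_K$ cannot be omitted, since $\lambda(\QQ(\sqrt{65}),\{1\})=2$.

For an individual $\Gamma$ the length can be much smaller. We determine it up to a constant factor when $w=2$, which includes every field with a real place. Let $M$ be the odd part of the conductor of $K_{ab}$, and let $P$ be the set of primes $p\nmid2M$ that divide some $n_\chi$. For $k\geq0$ and $d\mid M$, put
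$$C_{k,d}=\bigl\{(\ell_\chi(p))_{p\in P};\ \chi\in X,\ \ell_\chi(q)\leq\nu_q(2^kd)\text{ for all primes }q\mid2M\bigr\}.$$
We will see that $C_{k,d}$ is a subspace of $\FF_2^P$. For a subspace $C\subset\FF_2^P$, let $C|_T$ be its projection to $\FF_2^T$, and put
\begin{equation}\label{e}
e(C)=\min_{T\subset P}\bigl(2\dim C|_T+\#(P\setminus T)\bigr)-\dim C.
\end{equation}
Let $\Lambda_d$ be the sum of $2^{e(C)}$ over the distinct spaces $C$ in the chain $C_{0,d}\subset C_{1,d}\subset\cdots$.

\begin{theorem}\label{length}
Assume that $w=2$, and let $\Gamma\subset K^\times$ be any finitely generated group.

\noindent{\rm(i)} We have
$$\frac14\max_{d\mid M}\Lambda_d\leq\lambda(K,\Gamma)\leq\sum_{d\mid M}\Lambda_d.$$
In particular, $\Lambda_1/4\leq\lambda(\QQ,\Gamma)\leq\Lambda_1$.

\noindent{\rm(ii)} If $M=1$ and $C=C_{1,1}$, then
$$\lambda_{sf}(K,\Gamma)=\begin{cases}2^{e(C)}&\text{if }e(C)=\dim C,\\ 2^{e(C)}+1&\text{if }e(C)<\dim C.\end{cases}$$
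\end{theorem}

The upper bounds come from the explicit identity \eqref{mixed}. Over $\QQ$, the space $C$ in (ii) records the prime divisors of the odd discriminants $\disc(\gamma)$ with $\gamma\in\Gamma$. The formula of \cite[Theorem 4.6]{MS} for the higher rank Artin density has $2^{\dim C}$ terms. Shorter formulas were known for groups generated by odd primes (see \cite[Section 5]{MS}). Part (ii) gives, for every $\Gamma$, a shortest formula that is valid for all $g$ supported on square-free integers. We do not determine the exact value of $\lambda(K,\Gamma)$ in general, and for $w>2$ we treat only the worst case.

We now turn to the third question. For each prime $p$, let $A_p=\varprojlim A(p^k)$ be the limit of a surjective system of finite groups with $A(1)=1$. Put $A=\prod_pA_p$ and $A(n)=\prod_{p^k\Vert n}A(p^k)$, and let $\pi_n:A\to A(n)$ be the projection. For a closed subgroup $G\subset A$, put $G(n)=\pi_n(G)$. Following Serre \cite{Se2}, we call $G$ \emph{almost independent} if it has an open subgroup of the form $H=\prod_pH_p$ with $H_p\subset A_p$.

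\begin{theorem}\label{general}
Let $G$ be any closed subgroup of $A$. The function $1/\#G(n)$ has finite length if and only if $G$ is almost independent. Moreover, let $g$ be multiplicative with $\sum_n|g(n)|/\#G(n)<\infty$.

\noindent{\rm(i)} If $H=\prod_pH_p$ is an open subgroup of $G$, then
\begin{equation}\label{coset}
\sum_{n=1}^\infty\frac{g(n)}{\#G(n)}=\frac1{[G:H]}\sum_{\sigma\in G/H}\ \prod_p\sum_{\substack{k\geq0\\ \pi_{p^k}(\sigma)\in H(p^k)}}\frac{g(p^k)}{\#H(p^k)}.
\end{equation}

\noindent{\rm(ii)} If $G$ is open in $A$, not necessarily normal, then
\begin{equation}\label{reps}
\sum_{n=1}^\infty\frac{g(n)}{\#G(n)}=\sum_\rho\dim\rho\cdot\dim\rho^G\prod_p\sum_{k\geq\nu_p(n_\rho)}\frac{g(p^k)}{\#A(p^k)}.
\end{equation}
Here $\rho$ runs over the irreducible continuous complex representations of $A$, and $n_\rho$ is the least $n$ such that $\rho$ factors via $A(n)$. The coefficients $\dim\rho\cdot\dim\rho^G$ have sum $[A:G]$.
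\end{theorem}

Thus the hypothesis of \cite[Corollary 4.1]{AF}, that $G$ is the kernel of a character, is replaced by a necessary and sufficient condition. The two formulas are elementary, and the main assertion is the necessity. With two theorems of Serre, we can now remove the restriction to Serre curves in \cite[Proposition 1.7]{AF}.

\begin{proposition}\label{division}
For every abelian variety $E$ over a number field $K$, the function $1/[K(E[n]):K]$ has finite length, and \eqref{coset} applies to it. If $E$ is an elliptic curve without complex multiplication over $\overline K$, then \eqref{reps} applies with $A=\GL_2(\widehat\ZZ)$ and $\#A(p^k)=p^{4k-3}(p-1)(p^2-1)$ for $k\geq1$.
\end{proposition}

In Section 2 we interpret $X$ as a group of characters, and in Section 3 we find the levels of these characters. Theorem \ref{general} is proved in Section 4, and Theorem \ref{kummer} and Proposition \ref{titch} in Section 5. Sections 6 and 7 contain the proofs of Theorems \ref{worst} and \ref{length}. Section 8 treats division fields.

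\begin{notation}
The letters $p$ and $q$ denote primes, and $\nu_p$ is the $p$-adic valuation. We write $\mu_n$ for the group of $n$-th roots of unity in $\CC$, $\zeta_n$ for a generator of it, and $\mu_\infty=\bigcup_n\mu_n$. We regard $\ZZ_p^\times$ as a subgroup of $\widehat\ZZ^\times$, and $A_p$ as a subgroup of $A$. For groups $B'\subset B$, we write $\Aut(B/B')$ for the group of automorphisms of $B$ that fix $B'$ pointwise. The symbol $1_{\mathcal P}$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise. In Sections 6 and 7, $t(n)$ denotes the common value of the two sides of \eqref{degree}.
\end{notation}

\section{The characters associated to a Kummer family}

We follow the approach of \cite{LMS,Pa} and embed the Galois group in the automorphism group of a group of radicals. Put
$$B_n=K^\times\Gamma^{1/n}=\{b\in\CC^\times;\ b^n\in\Gamma K^{\times n}\},\qquad B=\bigcup_nB_n,\qquad A=\Aut(B/K^\times).$$
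The $n$-th power map sends $B_n/K^\times$ onto $\Gamma K^{\times n}/K^{\times n}\cong\Gamma\tG^n/\tG^n$, and its kernel has order $n/(n,w)$. Since $[\tG:\tG^n]=(n,w)n^r$, we get
\begin{equation}\label{index}
[B_n:K^\times]=n^{r+1}/[\Delta:\Delta^n].
\end{equation}
The group $B_n/K^\times$ is killed by $n$, and its primary components are the groups $B_{p^k}/K^\times$ with $p^k\Vert n$. In particular, $B_m\cap B_n=B_{(m,n)}$. Also $A=\prod_pA_p$, where $A_p$ consists of the automorphisms that fix $B_n$ for all $n$ prime to $p$. If $A(n)$ denotes the image of $A$ in $\Aut(B_n/K^\times)$, we are in the setting of Theorem \ref{general}. The group $G=\Gal(K(B)/K)$ is a closed subgroup of $A$, and $G(n)=\Gal(K_n/K)$. The action on $\mu_\infty$ extends $\omega$ to a homomorphism $\omega:A\to U_w$.

\begin{lemma}\label{aut}
Let $B'$ be a group with $K^\times\subset B'\subset B$.

\noindent{\rm(i)} The elements of $B$ fixed by $\Aut(B/B')$ are exactly those of $B'$.

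\noindent{\rm(ii)} If $u\in\ZZ_p^\times$ acts trivially on $\mu_{p^\infty}\cap B'$, then $u=\omega(\tau)$ for some $\tau\in A_p$ that fixes $B'$. In particular, $\omega(A)=U_w$.

\noindent{\rm(iii)} If $[B':K^\times]$ is finite, then
$$[A:\Aut(B/B')]=[B':K^\times]\prod_{p\nmid w,\ \zeta_p\in B'}\Bigl(1-\frac1p\Bigr).$$
In particular, $\#A(n)=D(n)$.
\end{lemma}

\begin{proof}
The endomorphisms of $B$ that fix $B'$ are the maps $\tau(b)=b\,\theta(b)$ with $\theta\in\Hom(B/B',\mu_\infty)$. The kernel of such a map lies in $\mu_\infty$. So $\tau$ is injective if and only if
\begin{equation}\label{unit}
\theta(\zeta_p)\neq\zeta_p^{-1}\qquad\text{for all }p.
\end{equation}
An injective $\tau$ is injective on each finite group $B_n/K^\times$, and is therefore an automorphism.

(i) If $b\notin B'$, choose a character $\theta$ of one primary component of $B/B'$, say at $p$, with $\theta(b)\neq1$. If \eqref{unit} fails, then $p$ is odd because $-1\in B'$, and we replace $\theta$ by $\theta^{-1}$. The resulting automorphism moves $b$.

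(ii) Take for $\theta$ an extension of the character $\xi\mapsto\xi^{u-1}$ of $\mu_{p^\infty}B'/B'$ to the $p$-primary component of $B/B'$.

(iii) The index is the number of restrictions to $B'$ of elements of $A$. A character of $B'/K^\times$ extends to a character of $B/K^\times$ satisfying \eqref{unit} if and only if it satisfies \eqref{unit} for those $\zeta_p$ that lie in $B'$. Indeed, we may prescribe $\theta(\zeta_p)=1$ for the other $p$. For $p\mid w$ the condition is automatic. For the remaining $p$ the conditions are independent, and each holds for a proportion $1-1/p$ of the characters. If $p\nmid w$, then $\zeta_p\in B_n$ exactly when $p\mid n$. So the last claim follows from \eqref{index}.
\end{proof}

A pair $\chi=(\beta,\psi)\in X$ defines a continuous character of $A$ by
\begin{equation}\label{chi}
\chi(\tau)=\frac{\tau(\beta^{1/w})}{\beta^{1/w}}\cdot\psi(\omega(\tau))^{-1}.
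\end{equation}
Since $\mu_w\subset K$, the first factor is a homomorphism, and it depends only on the class of $\beta$ modulo $K^{\times w}$. We make $X$ a group by multiplying pairs and reducing the exponents $x_i$ modulo $w$. For $K=\QQ$, the next result is \cite[Theorem 2.5]{MS}. In general, $A/G$ is the entanglement group studied in \cite{Pa}.

\begin{proposition}\label{dual}
The subgroup $G$ is open and normal in $A$, the quotient $A/G$ is abelian, and \eqref{chi} identifies $X$ with the character group of $A/G$.
\end{proposition}

\begin{proof}
Suppose that \eqref{chi} is trivial. By Lemma \ref{aut}(i), we have $\beta^{1/w}\in K^\times\mu_\infty$. Hence $\beta\in\mu_w\tG^w$, so $\beta=1$. Then $\psi=1$ because $\omega(A)=U_w$. Thus $X$ embeds in the character group of $A$. By \eqref{pair}, every $\chi\in X$ is trivial on $G$. It remains to show that an element $\tau\in A$ killed by all of $X$ lies in $G$.

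The pairs $(1,\psi)$ give all characters of $U_w/\omega(G_K)$, so $\omega(\tau)\in\omega(G_K)$. After multiplying $\tau$ by an element of $G$, we may assume that $\omega(\tau)=1$. Put $L=K(\mu_\infty)$. By Kummer theory, $\Gal(K(B)/L)=\Hom(B/(B\cap L),\mu_\infty)$. So it suffices to show that $\tau$ fixes every $b\in B\cap L$. We may assume that $b^m\in\Gamma$ for some $m\geq1$.

We claim that $b^w\in\mu_\infty K^\times$. This is a theorem of Schinzel \cite{Sc}, and we recall the standard argument. For $\sigma\in G_K$ put $\theta_\sigma=\sigma(b)/b\in\mu_m$. As $L/K$ is abelian, we have $\theta_{\sigma'}^{\omega(\sigma)-1}=\theta_\sigma^{\omega(\sigma')-1}$ for all $\sigma,\sigma'$. Hence $b^j/\theta_{\sigma'}\in K^\times$ for every integer $j\equiv\omega(\sigma')-1\pmod m$. If $j_0$ is the greatest common divisor of all these $j$, as $\sigma'$ varies, then $\mu_{j_0}\subset K$. So $j_0\mid w$, and the claim follows.

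Write $b^w=\xi\gamma$ with $\xi\in\mu_\infty$ and $\gamma\in K^\times$. Then $\gamma\in\tG$, so $b\in K^\times\mu_\infty\beta^{1/w}$ for some $\beta=\prod_i\beta_i^{x_i}$. Now $\beta^{1/w}\in L$, so the left side of \eqref{pair} factors via $\omega(G_K)$ and extends to a character $\psi$ of $U_w$. The pair $(\beta,\psi)$ lies in $X$ and therefore kills $\tau$. Hence $\tau$ fixes $\beta^{1/w}$, and so it fixes $b$.
\end{proof}

\section{The levels of the characters}

Fix $\chi=(\beta,\psi)\in X$, and let $f$ and $f'$ be as in the introduction. The two factors in \eqref{chi} can cancel on a subgroup on which neither is trivial. In this section we show that the radical $\alpha_\chi$ accounts for all such cancellation.

\begin{lemma}\label{zeta}
There is a primitive $f$-th root of unity $\zeta$ that satisfies \eqref{zetadef}.
\end{lemma}

\begin{proof}
Since $f'\mid f\mid f'^2$, the map $u\mapsto u-1$ is an isomorphism $U_{f'}/U_f\to f'\ZZ/f\ZZ$. So \eqref{zetadef} has a solution $\zeta\in\mu_f$, unique up to $\mu_{f'}$. If $\nu_p(f)>\nu_p(f')$, then $\psi$ is non-trivial on $U_{f/p}\subset U_{f'}$ by the minimality of $f$. Hence $\zeta^{f/p}\neq1$. For the other primes $p\mid f$, the $p$-component of $\zeta$ can be chosen freely.
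\end{proof}

\begin{proposition}\label{level}
Let $B'$ be a group with $K^\times\subset B'\subset B$. Then $\chi$ is trivial on $\Aut(B/B')$ if and only if $\alpha_\chi\in B'$. In particular, $\chi$ factors via $A(n)$ if and only if $n_\chi\mid n$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha_\chi$. By \eqref{zetadef} and \eqref{chi},
\begin{equation}\label{linear}
\chi(\tau)=\tau(\alpha)/\alpha\qquad\text{whenever $\tau$ fixes }\mu_{f'}.
\end{equation}
Let $Z=\mu_{f'}B'/B'$. Since $\mu_w\subset B'$, this finite cyclic group is generated by the class of $\zeta^w=\beta\alpha^{-w}$. If $\alpha\in B'$, then $Z=1$, and \eqref{linear} shows that $\chi$ is trivial on $\Aut(B/B')$.

Conversely, suppose that $\chi$ is trivial on $\Aut(B/B')$. We first show that every prime divisor $p$ of $\#Z$ divides $w$. If $p\nmid w$, the minimality of $f$ gives an element $u\in\ZZ_p^\times\cap U_{f/p}$ with $\psi(u)\neq1$. As $p\mid\#Z$, we have $\mu_{p^\infty}\cap B'\subset\mu_{f/p}$, and $u$ acts trivially on this group. Lemma \ref{aut}(ii) gives $\tau\in A_p$ that fixes $B'$ and has $\omega(\tau)=u$. This $\tau$ also fixes $\beta^{1/w}$, whose order modulo $K^\times$ is prime to $p$. So $\chi(\tau)\neq1$, a contradiction.

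Next, by \eqref{linear} and Lemma \ref{aut}(i), we have $\alpha\in\mu_{f'}B'$. So the generator $\alpha^{-w}$ of $Z$ lies in $Z^w$. As all prime divisors of $\#Z$ divide $w$, this forces $Z=1$. Hence $\alpha\in B'$. The last assertion follows from $B_m\cap B_n=B_{(m,n)}$.
\end{proof}

\begin{corollary}\label{alldegrees}
If $K^\times\subset B'\subset B$ and $[B':K^\times]$ is finite, then
$$[K(B'):K]=\frac{[B':K^\times]}{\#\{\chi\in X;\ \alpha_\chi\in B'\}}\prod_{p\nmid w,\ \zeta_p\in B'}\Bigl(1-\frac1p\Bigr).$$
\end{corollary}

\begin{proof}
Put $A'=\Aut(B/B')$. The degree is $[G:G\cap A']=[A:A']/[A:GA']$. By Proposition \ref{dual}, the denominator is the number of $\chi\in X$ that are trivial on $A'$. Now apply Proposition \ref{level} and Lemma \ref{aut}(iii).
\end{proof}

\section{Proof of Theorem \ref{general}}

All our lower bounds for lengths rest on the following observation.

\begin{lemma}\label{rank}
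Let $F$ have length $\lambda$, and let $S$ be a set of primes. Let $n_1$ run over the positive integers with all prime factors in $S$, and $n_2$ over those with no prime factor in $S$. Then the matrix $(F(n_1n_2))$ has rank at most $\lambda$. Also, multiplying $F$ by a nowhere vanishing multiplicative function does not change its length.
\end{lemma}

\begin{proof}
For an Euler weight the matrix has rank at most one, and a product of Euler weights is an Euler weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $N_n=G\cap\ker\pi_n$.

(i) For the normalized Haar measure on $G$, the group $N_n$ has measure $1/\#G(n)$. The set $N_n\cap\sigma H$ is empty unless $\pi_n(\sigma)\in H(n)$. In that case it is a coset of $N_n\cap H$. Since $H(n)=\prod_{p^k\Vert n}H(p^k)$, we get
$$\frac1{\#G(n)}=\frac1{[G:H]}\sum_{\sigma\in G/H}\ \prod_{p^k\Vert n}\frac{1_{\pi_{p^k}(\sigma)\in H(p^k)}}{\#H(p^k)}.$$
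So the length is at most $[G:H]$. Multiply by $g(n)$ and sum over $n$. All terms on the right above are non-negative, so each resulting series converges absolutely and equals its Euler product. This proves \eqref{coset}.

(ii) By Frobenius reciprocity, $\rho$ occurs in the permutation representation $\CC[A/G]$ with multiplicity $\dim\rho^G$. The vectors of $\CC[A/G]$ fixed by $\ker\pi_n$ form a space of dimension $[A(n):G(n)]$. Since $\ker\pi_n$ is normal, it fixes either all vectors of $\rho$ or only zero. The first case occurs exactly when $n_\rho\mid n$, because $\ker\pi_m\cdot\ker\pi_n=\ker\pi_{(m,n)}$. Therefore
$$\frac{\#A(n)}{\#G(n)}=\sum_{n_\rho\mid n}\dim\rho\cdot\dim\rho^G,$$
and \eqref{reps} follows as in (i).

It remains to prove that finite length implies almost independence. For $\sigma\in A$ and a set of primes $S$, let $\sigma_S$ be the element that agrees with $\sigma$ at the primes in $S$ and is trivial elsewhere. We proceed in two steps.

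\emph{Step 1: For every $S$, the subgroup $G^S=\{\sigma\in G;\ \sigma_S\in G\}$ is open in $G$.} Let $n_1$ and $n_2$ be as in Lemma \ref{rank}. The matrix
$$R(n_1,n_2)=[G:N_{n_1}N_{n_2}]=\frac{\#G(n_1)\,\#G(n_2)}{\#G(n_1n_2)}$$
has finite rank. Each row and each column is bounded, since $R(n_1,n_2)\leq\min\{\#G(n_1),\#G(n_2)\}$. Choose a non-singular submatrix $(R(x_i,y_j))$ of maximal size, with inverse $(v_{ji})$. Then
$$R(n_1,n_2)=\sum_{i,j}R(n_1,y_j)\,v_{ji}\,R(x_i,n_2),$$
so the whole matrix is bounded. The open subgroups $N_{n_1}N_{n_2}$ thus form a downward directed family of bounded index, and their intersection is open. By compactness, this intersection is $(\bigcap N_{n_1})(\bigcap N_{n_2})=G^S$.

\emph{Step 2: One open subgroup is contained in $G^{\{p\}}$ for all $p$.} Give the collection of all sets of primes the product topology, which makes it a compact metrizable space. For $j\geq1$ let
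$$\mathcal F_j=\{S;\ \sigma_S\in G\text{ for all }\sigma\in N_{j!}\}.$$
These sets increase with $j$. They are closed, because $S\mapsto\sigma_S$ is continuous and $G$ is closed. By Step 1 they cover the space. By Baire's theorem, some $\mathcal F_j$ contains all $S$ with $S\cap T=S_0$, for certain finite sets $S_0\subset T$. For $p\notin T$, both $S_0$ and $S_0\cup\{p\}$ lie in $\mathcal F_j$. Hence $\{p\}\in\mathcal F_j$, since $\sigma_{\{p\}}=\sigma_{S_0}^{-1}\sigma_{S_0\cup\{p\}}$. After increasing $j$, we also have $\{p\}\in\mathcal F_j$ for the finitely many $p\in T$.

Let $H=N_{j!}$, and let $H_p$ be its projection to $A_p$. For $\sigma\in H$ we have $\sigma_{\{p\}}\in G\cap\ker\pi_{j!}=H$. So $H$ contains every $H_p$. As $H$ is closed, $H=\prod_pH_p$.
\end{proof}

\section{Proofs of Theorem \ref{kummer} and Proposition \ref{titch}}

\begin{proof}[Proof of Theorem \ref{kummer}]
Formula \eqref{degree} is Corollary \ref{alldegrees} for $B'=B_n$. By Proposition \ref{dual}, the irreducible representations of $A$ with a non-zero $G$-fixed vector are the characters $\chi\in X$. So \eqref{product} follows from Theorem \ref{general}(ii), Proposition \ref{level}, and Lemma \ref{aut}(iii).

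Let $p\nmid w$ and $c=\nu_p(f)$. The $p$-component of $\alpha_\chi$ in $B/K^\times$ is the class of a primitive $p^c$-th root of unity. This class has order $p^c$, so it lies in $B_{p^k}/K^\times$ exactly when $k\geq c$. Hence $\ell_\chi(p)=c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{titch}]
The series converges by \eqref{D} and \eqref{degree}. For $k\geq k_0$ we have $D(p^{k+1})=p^{r+1}D(p^k)$. Hence $s_p(\ell)=\sum_{k\geq\ell}1/D(p^k)$, and the first formula is \eqref{product} with $g=1$. If $D(p^k)=p^{k(r+1)}(1-1/p)$ for all $k\geq1$, which holds for almost all $p$, then for $\ell\geq1$ we have
$$s_p(\ell)=\frac{p^{1-(r+1)(\ell-1)}}{(p-1)(p^{r+1}-1)},\qquad s_p(0)=1+s_p(1)=\frac{p^{r+2}-p^{r+1}+1}{(p-1)(p^{r+1}-1)}.$$
This proves the second assertion.

If $K=\QQ$ and $\tG=\{\pm1\}\times\Gamma$, these formulas hold for all $p$. Take the $\beta_i$ to be a basis of $\Gamma$, and let $\beta\neq1$. Then $n_\chi$ is even, because $\beta^{1/2}\notin\QQ^\times\mu_\infty$. For even $n$ we have $\beta^{1/2}\in B_n$ and $B_n\cap\mu_\infty=\mu_n$. Hence $n_\chi=f=\lcm(2,|\disc(\beta)|)$, and the last formula follows.
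\end{proof}

\section{Proof of Theorem \ref{worst}}

\begin{proof}[Proof of Theorem \ref{worst}]
We start with the upper bound. Let $G_p$ be the projection of $G$ to $A_p$, and apply Theorem \ref{general}(ii) with $A^*=\prod_pG_p$ in place of $A$. The representations that occur form the character group $X^*$ of $A^*/G$, which is a quotient of $X$. Two characters that generate the same cyclic group have the same kernel, so they give the same Euler product. Hence $\lambda(K,\Gamma)\leq\cyc(X^*)$.

Let $Y\subset X$ be the subgroup of pairs $(1,\psi)$, and let $Y^*$ be its image in $X^*$. These $\psi$ are the restrictions to $U_w$ of the Dirichlet characters of $K_{ab}$. If such a Dirichlet character has $p$-power conductor, the corresponding element of $X$ factors via $A_p$. It is trivial on $G$, hence on $G_p$, hence on $A^*$. It follows that $\#Y^*\leq m_K$.

The group $X/Y$ embeds in $(\ZZ/w\ZZ)^r$, and so does its quotient $X^*/Y^*$. For a finite group $H$ we have $\cyc(H)=\sum_{x\in H}1/\varphi(\operatorname{ord}x)$, where $\varphi$ is Euler's function. The order of an element is a multiple of the order of its image in a quotient. Therefore
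$$\cyc(X^*)\leq\#Y^*\cdot\cyc(X^*/Y^*)\leq m_K\cdot\cyc\bigl((\ZZ/w\ZZ)^r\bigr).$$

For the lower bound we may assume that $r\geq1$. For each $y\in(\ZZ/w\ZZ)^r$, choose two primes $q_y,q'_y\equiv1\pmod w$ that are unramified in $K$, with all these primes distinct. Let $\eta_y$ and $\eta'_y$ be Dirichlet characters of order $w$ modulo $q_y$ and $q'_y$. For $x\in(\ZZ/w\ZZ)^r$ put
$$\psi_x=\prod_y(\eta_y\eta'_y)^{x\cdot y},\qquad d_x=\prod_{x\cdot y\neq0}q_y,\qquad d'_x=\prod_{x\cdot y\neq0}q'_y.$$
By Kummer theory there are $\beta_1,\dots,\beta_r\in K^\times$ such that $\beta^x=\prod_i\beta_i^{x_i}$ and $\psi_x$ satisfy \eqref{pair} for all $x$. If $x\neq0$, the character $\psi_x\circ\omega$ is ramified above some $q_y$, so $\beta^x\notin\mu_wK^{\times w}$. Hence $\Gamma=\langle\beta_1,\dots,\beta_r\rangle$ has rank $r$, and the $\beta_i$ give a basis of $\tG/\mu_w\tG^w$.

The elements of $X$ are the pairs $\chi=(\beta^x,\psi_x\psi)$ with $(1,\psi)\in Y$. By the last assertion of Theorem \ref{kummer}, the part of $n_\chi$ composed of the chosen primes is $d_xd'_x$. Let $n_0$ be the least common multiple of the remaining parts of all the $n_\chi$. For $n_1\mid\prod_yq_y$ and $n_2\mid\prod_yq'_y$, we have
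$$t(n_0n_1n_2)=\#Y\sum_x1_{d_x\mid n_1}1_{d'_x\mid n_2}.$$
Each of $d_x$ and $d'_x$ records the annihilator of $x$. So each determines, and is determined by, the cyclic group $\langle x\rangle$. The functions $n\mapsto1_{d\mid n}$ are linearly independent for distinct $d$. Hence this matrix has rank $\cyc((\ZZ/w\ZZ)^r)$, and Lemma \ref{rank} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{length}}

The upper bound uses a set $T$ that attains the minimum in \eqref{e}. The lower bound uses a partition of $P$ in Lemma \ref{rank}. The two are linked by the matroid partition theorem \cite{EF}: \emph{given two matroids on a finite set, with rank functions $\rk'$ and $\rk''$, the set is a disjoint union of an independent set of each if and only if $\rk'(Y)+\rk''(Y)\geq\#Y$ for all subsets $Y$.} For a single subspace, a closely related use of matroid intersection was made by Dartois and Z\'emor \cite{DZ}, who computed the injective norm of the associated tensor. Because of the prime $2$, we need one partition that works for a whole chain of subspaces.

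\begin{proposition}\label{flag}
Let $0=C_0\subset C_1\subset\dots\subset C_m\subset\FF_2^P$ be subspaces. There is a partition $P=S\sqcup S'$ such that
$$\dim C_j|_S+\dim C_j|_{S'}-\dim C_j=e(C_j)\qquad\text{for all }0\leq j\leq m.$$
\end{proposition}

\begin{proof}
Put $C_{m+1}=\FF_2^P$ and $\rk_j(T)=\dim C_j|_T$. Each $\rk_j$ is the rank function of a matroid. For any partition and any $T$, we have $\rk_j(S)+\rk_j(S')\leq2\rk_j(T)+\#(P\setminus T)$. So we must find a partition for which, for each $j$, equality holds with some $T$.

For $i\leq j$, the function $\rk_j(T)-\rk_i(T)=\dim(C_j|_T/C_i|_T)$ is non-decreasing in $T$. Together with the submodularity of $\rk_i$, this gives
\begin{equation}\label{cross}
\rk_j(T)+\rk_i(T')\geq\rk_j(T\cap T')+\rk_i(T\cup T')\qquad(i\leq j).
\end{equation}
Suppose that $T$ minimizes $2\rk_j(T)-\#T$ and that $T'$ minimizes $2\rk_{j-1}(T')-\#T'$. Then \eqref{cross} shows that $T\cap T'$ also minimizes the first function. We can therefore choose minimizers $T_j$ with
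$$P=T_0\supset T_1\supset\dots\supset T_{m+1}=\emptyset.$$

Fix $0\leq i\leq m$ and put $P_i=T_i\setminus T_{i+1}$. For $Y\subset P_i$ define
$$\rk^-(Y)=\rk_i(Y\cup T_{i+1})-\rk_i(T_{i+1}),\qquad\rk^+(Y)=\rk_{i+1}(Y\cup T_{i+1})-\rk_{i+1}(T_{i+1}).$$
Comparing the minimizers $T_{i+1}$ and $T_i$ with $Y\cup T_{i+1}$ gives
\begin{equation}\label{halves}
\rk^+(Y)\geq\tfrac12\#Y,\qquad\rk^-(P_i)-\rk^-(Y)\leq\tfrac12\#(P_i\setminus Y).
\end{equation}
Let $s_1=\lfloor\#P_i/2\rfloor$ and $s_2=\lceil\#P_i/2\rceil$. Both are at least $\rk^-(P_i)$, by \eqref{halves} with $Y=\emptyset$. For $s\in\{s_1,s_2\}$ put
$$\rk^{(s)}(Y)=\min\{\rk^+(Y),\ \rk^-(Y)+s-\rk^-(P_i)\}.$$
This function is integer-valued and non-decreasing, it lies between $0$ and $\#Y$, and it is submodular by \eqref{cross}. So it is the rank function of a matroid, a lift in the sense of Higgs \cite{Hi}. By \eqref{halves}, the integer $\rk^{(s_1)}(Y)+\rk^{(s_2)}(Y)$ is at least $\#Y-\frac12$, and hence at least $\#Y$.

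The partition theorem gives $P_i=S_i\sqcup S'_i$, where $S_i$ and $S'_i$ are independent in the two matroids. These sets have at most $s_1$ and $s_2$ elements, so they have exactly that many. Their independence now says that
\begin{equation}\label{both}
\rk^+(Y)=\#Y\quad\text{and}\quad\rk^-(Y)=\rk^-(P_i)\qquad\text{for }Y\in\{S_i,S'_i\}.
\end{equation}

Let $S=\bigcup_iS_i$ and $S'=\bigcup_iS'_i$. By submodularity,
$$\rk_j(S)\geq\sum_{i=0}^m\bigl(\rk_j(S_i\cup T_{i+1})-\rk_j(T_{i+1})\bigr).$$
If $i<j$, the increments of $\rk_j$ are at least those of $\rk_{i+1}$. So the $i$-th term is at least $\#S_i$, by \eqref{both}. If $i\geq j$, the increments of $\rk_j$ are at most those of $\rk_i$. So $\rk_j(S_i\cup T_{i+1})=\rk_j(T_i)$, again by \eqref{both}. Therefore $\rk_j(S)\geq\#(S\setminus T_j)+\rk_j(T_j)$. The same holds for $S'$, and adding the two inequalities gives the required equality with $T=T_j$.
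\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
By Lemma \ref{rank}, we may work with $t(n)$ in place of $1/[K_n:K]$. Let $\chi=(\beta,\psi)\in X$. Since $w=2$, the square $\psi^2$ is a Dirichlet character of $K_{ab}$. So for $p\in P$, the $p$-component of $\psi$ is trivial or the Legendre symbol, and for $p\mid M$ its conductor divides $M$. By Theorem \ref{kummer}, the map $\chi\mapsto(\ell_\chi(p))_{p\in P}$ is a homomorphism $X\to\FF_2^P$, and $\ell_\chi(p)\leq\nu_p(M)$ for $p\mid M$.

The set $C_{k,d}$ is the image of the subgroup of those $\chi$ that factor via $A(2^kd\prod_{p\in P}p)$. So it is a subspace. Let $\kappa_{k,d}$ be the order of the kernel of the homomorphism on this subgroup. Put $z_p=1_{p\mid n}$, with $z_p^0=1$. By \eqref{degree},
\begin{equation}\label{tcode}
t(n)=\kappa_{k,d}\sum_{c\in C_{k,d}}\ \prod_{p\in P}z_p^{c_p},\qquad\text{where }k=\nu_2(n),\quad d=(n,M).
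\end{equation}
If $\ell_\chi(2)=0$, then $\beta^{1/2}\in K^\times\mu_\infty$. In that case $\beta=1$, and $\psi$ is a character of $K_{ab}$. Hence $C_{0,d}=0$.

\emph{The upper bounds.} Let $C\subset\FF_2^P$ be a subspace, and let $T$ attain the minimum in \eqref{e}. Let $W\subset\FF_2^{P\setminus T}$ be the orthogonal complement of $\{v;\ (0,v)\in C\}$. For each $u\in C|_T$, choose a lift $(u,u')\in C$. Then $(u,u'')\in C$ exactly when $u''-u'$ is orthogonal to $W$. By the orthogonality of characters,
\begin{equation}\label{mixed}
\sum_{c\in C}\prod_{p\in P}z_p^{c_p}=\frac1{\#W}\sum_{u\in C|_T}\ \sum_{v\in W}(-1)^{v\cdot u'}\prod_{p\in T}z_p^{u_p}\prod_{p\in P\setminus T}\bigl(1+(-1)^{v_p}z_p\bigr).
\end{equation}
As $\dim W=\#(P\setminus T)-\dim C+\dim C|_T$, the right side is a sum of $2^{e(C)}$ Euler weights. For fixed $d$ and $C$, multiply it by the Euler weight
$$n\longmapsto 1_{(n,M)=d}\cdot\kappa_{\nu_2(n),d}\cdot1_{C_{\nu_2(n),d}=C}.$$
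Summing over $d$, and over the distinct $C$ in the chain attached to $d$, gives $t(n)$. This proves the upper bound in (i).

In (ii), one Euler weight accounts for the odd $n$, and $2^{e(C)}$ weights account for the even square-free $n$. If $e(C)=\dim C$, we use \eqref{tcode} directly and merge the term $c=0$ with the weight for odd $n$. This saves one term.

\emph{The lower bounds.} Fix $d\mid M$. Let $0=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_m$ be the distinct spaces $C_{k,d}$, put $e_j=e(C_j)$, and take $S$ and $S'$ from Proposition \ref{flag}. Consider the matrix $(t(2^kdn_1n_2))$. Its rows are indexed by $k\geq0$ and $n_1\mid\prod_{p\in S}p$, and its columns by $n_2\mid\prod_{p\in S'}p$. By Lemma \ref{rank}, its rank is at most $\lambda=\lambda(K,\Gamma)$.

By \eqref{tcode}, M\"obius inversion in $n_1$ and $n_2$ turns this matrix into one with entries $\kappa_{k,d}1_{(u,u')\in C_{k,d}}$, where $u\in\FF_2^S$ and $u'\in\FF_2^{S'}$. Put
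$$I_j=C_j|_{S'},\qquad J_j=\{u'\in\FF_2^{S'};\ (0,u')\in C_j\}.$$
The row space of the new matrix is $V_0+\dots+V_m$, where $V_j$ is spanned by the characteristic functions of the cosets of $J_j$ in $I_j$. Since $\dim J_j=\dim C_j-\dim C_j|_S$, there are exactly $2^{e_j}$ such cosets. Let
$$\delta'_j=\dim(V_0+\dots+V_j)-\dim(V_0+\dots+V_{j-1}),$$
and define $\delta_j$ in the same way with $S$ and $S'$ interchanged. Then $\sum_j(\delta_j+\delta'_j)\leq2\lambda$. For $j\geq1$, the functions in $V_0+\dots+V_{j-1}$ are supported on $I_{j-1}$. So $\delta'_j$ is at least the number of cosets of $J_j$ in $I_j$ that are not contained in $I_{j-1}$.

Call $j$ \emph{good} if $j=0$ or $e_j\geq e_{j-1}$. We claim that $\delta_j+\delta'_j\geq2^{e_j}$ for good $j$. This is clear for $j=0$. For good $j\geq1$, at least one of the projections to $S$ and $S'$ grows from $C_{j-1}$ to $C_j$, because $\dim C_j>\dim C_{j-1}$. There are two cases.

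Case 1: Both projections grow. Then $I_{j-1}$ contains at most half of the cosets, so $\delta'_j\geq2^{e_j-1}$. Likewise $\delta_j\geq2^{e_j-1}$.

Case 2: Only one projection grows, say the one to $S'$. Then $C_j=C_{j-1}+(0\times J_j)$, so $I_j=I_{j-1}+J_j$ and $J_j\not\subset I_{j-1}$. No coset of $J_j$ is then contained in the subspace $I_{j-1}$, and $\delta'_j\geq2^{e_j}$.

This proves the claim. Along the indices that are not good and directly follow a good index $j$, the integers $e_i$ strictly decrease. So these indices contribute less than $2^{e_j}$ to $\Lambda_d$. Hence
$$\Lambda_d\leq2\sum_{j\text{ good}}2^{e_j}\leq4\lambda,$$
which proves (i).

For (ii), we keep only the rows with $k\leq1$ and use the chain $0=C_0\subset C_1=C$. We get $\lambda_{sf}(K,\Gamma)\geq\dim(V_0+V_1)\geq2^{e(C)}$. If $e(C)<\dim C$, one of the two projections of $C$ is not injective, so we may assume that $J_1\neq0$. Then the characteristic function of $\{0\}$ lies in $V_0$ but not in $V_1$. Hence $\dim(V_0+V_1)=2^{e(C)}+1$.
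\end{proof}

\section{Division fields}

Let $E$ be an abelian variety over $K$, with Tate modules $T_pE$. Take $A_p=\Aut(T_pE)$ and $A(p^k)=\Aut(E[p^k])$, and let $G$ be the image of $G_K$ in $A$. Then $G(n)=\Gal(K(E[n])/K)$.

\begin{proof}[Proof of Proposition \ref{division}]
By Serre's independence theorem \cite[Th\'eor\`eme 1 and \S3.1]{Se2}, there is a finite extension $F/K$ such that the image $H$ of $G_F$ in $A$ is the product of its projections to the $A_p$. This subgroup is open in $G$, so Theorem \ref{general}(i) applies. If $E$ is an elliptic curve without complex multiplication over $\overline K$, then $G$ is open in $\GL_2(\widehat\ZZ)$ by Serre's open image theorem \cite{Se1}. So Theorem \ref{general}(ii) applies.
\end{proof}

For a Serre curve, $G$ has index $2$ in $A$, and \eqref{reps} is the two-term formula of \cite[Proposition 1.7]{AF}. For an elliptic curve over $\QQ$ with complex multiplication, the CM field lies in every $\QQ(E[p^\infty])$. Then $G$ has infinite index even in the product of its own projections. So \eqref{reps} is not available for these curves, while \eqref{coset} still applies.

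\begin{thebibliography}{99}

\bibitem{AF} A. Akbary and M. Fakhari, \emph{Constants for Artin-like problems in Kummer and division fields}, Res. Number Theory \textbf{10} (2024), Paper No. 22; arXiv:2211.13913.

\bibitem{Br} J. Brau, \emph{Character sums for elliptic curve densities}, arXiv:1703.04154.

\bibitem{DZ} S. Dartois and G. Z\'emor, \emph{The injective norm of CSS quantum error-correcting codes}, arXiv:2510.23736.

\bibitem{EF} J. Edmonds and D. R. Fulkerson, \emph{Transversals and matroid partition}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 147--153.

\bibitem{FM} A. T. Felix and M. R. Murty, \emph{A problem of Fomenko's related to Artin's conjecture}, Int. J. Number Theory \textbf{8} (2012), 1687--1723.

\bibitem{Hi} D. A. Higgs, \emph{Strong maps of geometries}, J. Combinatorial Theory \textbf{5} (1968), 185--191.

\bibitem{Ho} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

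\bibitem{JPS} O. J\"arviniemi, A. Perucca, and P. Sgobba, \emph{Unified treatment of Artin-type problems II}, Res. Number Theory \textbf{11} (2025), Paper No. 42.

\bibitem{LMS} H. W. Lenstra, Jr., P. Moree, and P. Stevenhagen, \emph{Character sums for primitive root densities}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 489--511.

\bibitem{MPS} P. Moree, A. Perucca, and P. Sgobba, \emph{The distribution of the multiplicative index of algebraic numbers over residue classes}, arXiv:2302.05165.

\bibitem{MS} P. Moree and P. Stevenhagen, \emph{Computing higher rank primitive root densities}, Acta Arith. \textbf{163} (2014), 15--32.

\bibitem{Pa} W. J. Palenstijn, \emph{Radicals in arithmetic}, Ph.D. thesis, Universiteit Leiden, 2014.

\bibitem{Pe} A. Perucca, \emph{Linear relations among radicals}, arXiv:2511.02498.

\bibitem{PST} A. Perucca, P. Sgobba, and S. Tronto, \emph{The degree of Kummer extensions of number fields}, Int. J. Number Theory \textbf{17} (2021), 1091--1110.

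\bibitem{Sc} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. \textbf{32} (1977), 245--274.

\bibitem{Se1} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Se2} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013), 541--554.

\end{thebibliography}

\end{document}
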